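\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\lowdim}{\underline{\dim}_M}
\newcommand{\updim}{\overline{\dim}_M}

\begin{document}

\title{Minkowski dimension of Brownian motion with drift:\\ a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a Brownian motion in $\R^d$ and $f$ a c\`adl\`ag function. Charmoy, Peres and Sousi proved that the upper and lower Minkowski dimensions of the image and the graph of $B+f$ over any set $A\subseteq[0,1]$ are a.s.\ constant, and are no smaller than those of $B$ and of $f$. We derive all of these statements from one first moment estimate. It shows that $B+f$ a.s.\ has the largest dimension in a deterministic class of functions containing $f$, $B$ and $B+f$. The proof uses only the law of a single Brownian increment and the H\"older continuity of the paths, and it applies to every bounded drift.
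\newline
MSC 2020 \emph{subject classifications.} Primary: 60J65; Secondary: 60G17, 28A80.
\end{abstract}

\section{Introduction}

Let $(B_t)$ denote standard $d$-dimensional Brownian motion, $d\geq 1$, and add to it a deterministic drift $f:[0,1]\to\R^d$. For continuous $f$, Peres and Sousi~\cite{PS10} showed that the Hausdorff dimensions of the image and the graph of $B+f$ are not random, and that they dominate those of $B$ and of $f$. Charmoy, Peres and Sousi~\cite{CPS} proved the same for Minkowski dimension and c\`adl\`ag $f$.

The proof in~\cite{CPS} has three separate parts. Constancy comes from a concentration estimate for the volume of the Wiener sausage, based on the strong Markov property and a second moment bound. The comparison with $B$ comes from the isoperimetric inequality for the Wiener sausage~\cite{PSsausage}. The comparison with $f$ comes from counting collisions. In this note we show that a collision count alone gives all three, once $B+f$ is compared with a whole class of functions instead of with $f$ only.

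We use the box counting form of the definition; see~\cite[Section~3.1]{Falconer} for its equivalence with the others.

\begin{definition}
The \emph{$n$-cubes} of $\R^m$ are the sets $2^{-n}(k+[0,1)^m)$ with $k\in\Z^m$. If $E\subseteq\R^m$ is bounded and non-empty, write $N_n(E)$ for the number of $n$-cubes that meet $E$. The \emph{upper} and \emph{lower Minkowski dimensions} of $E$ are
\[
\updim E=\limsup_{n\to\infty}\frac{\log_2N_n(E)}{n}
\quad\text{and}\quad
\lowdim E=\liminf_{n\to\infty}\frac{\log_2N_n(E)}{n}.
\]
\end{definition}

Throughout, $\dim$ stands for either $\updim$ or $\lowdim$, the same choice being made everywhere in a statement and its proof. We write $G_A(h)=\{(t,h(t)):t\in A\}$.

\begin{theorem}\label{thm:constant}
Suppose that $f:[0,1]\to\R^d$ is bounded and $A\subseteq[0,1]$ is non-empty. There are deterministic numbers $c_1$ and $c_2$ for which, almost surely,
\[
\dim\,(B+f)(A)=c_1\quad\text{and}\quad \dim G_A(B+f)=c_2.
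\]
\end{theorem}

Section~\ref{sec:01} contains the proof, which identifies $c_1$ and $c_2$ as suprema over a class of H\"older functions. The lower bounds can be read off from this description.

\begin{theorem}\label{thm:lower}
For $f$ and $A$ as in Theorem~\ref{thm:constant}, almost surely
\begin{align*}
\dim\,(B+f)(A)&\geq\max\{\dim B(A),\ \dim f(A)\},\\
\dim G_A(B+f)&\geq\max\{\dim G_A(B),\ \dim G_A(f)\}.
\end{align*}
\end{theorem}

A c\`adl\`ag function on $[0,1]$ is bounded, so these two theorems contain Theorems~1.2, 1.3, 1.4 and~1.7 of~\cite{CPS}. Neither $f$ nor $A$ has to be measurable. We deduce Theorem~\ref{thm:lower} in Section~\ref{sec:dim}, where for completeness we also treat the case of equality, \cite[Theorem~1.8]{CPS}.

\begin{theorem}\label{thm:equal}
If $d=1$ and $f$ is continuous, then almost surely
\[
\dim G_{[0,1]}(B+f)=\max\{\dim G_{[0,1]}(B),\ \dim G_{[0,1]}(f)\}.
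\]
\end{theorem}

{\bf Related results.}
Our collision count adapts the one used in~\cite[Lemmas~3.3 and~4.1]{CPS} to compare $B+f$ with $f$. The idea of proving constancy by showing that the maximal dimension is the typical one was used for families of orthogonal projections by F\"assler and Orponen~\cite{FO}, who also count pairs falling in a common cube. The metric $\rho$ below expresses the parabolic scaling that Peres and Sousi~\cite{PS16} use for Hausdorff dimension, and Claim~\ref{cl:ball} is a small ball version of a negative moment bound in~\cite{PS10,PS16}.

Some of the statements have other proofs. For constancy of the dimension of the graph, \cite{CPS} gives a second argument using L\'evy's construction and Kolmogorov's 0-1 law, and remarks that the image can then be handled with Howroyd's projection theorem~\cite{Howroyd}. When $f=0$, Falconer~\cite{FalconerCap} computes the Minkowski dimensions of the image from capacities and equilibrium measures. Balka~\cite{Balka} computes the packing dimension of images and graphs of Gaussian fields with drift from generalized dimension profiles. Both of these authors bound the dimension for a H\"older path above by a profile, and the dimension for the random path below by the same profile. Here we compare the two paths directly, so no profile is needed.

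\section{A 0-1 law by comparison}\label{sec:01}

Fix $f$ and $A$ as in Theorem~\ref{thm:constant}, put $X=B+f$, and let $|\cdot|$ be the maximum norm. Consider the bounded metric
\[
\rho(s,t)=|t-s|^{1/2}+|f(t)-f(s)|
\]
on $[0,1]$ and the deterministic class
\[
\HH=\left\{g:[0,1]\to\R^d\ :\ \sup_{s\neq t}\frac{|g(t)-g(s)|}{\rho(s,t)^{\gamma}}<\infty\ \text{ for every }\gamma\in(0,1)\right\}.
\]
This is a vector space. Since $\rho$ is bounded, its elements are bounded and $f$ is one of them. Almost every Brownian path is H\"older continuous on $[0,1]$ of every order less than $1/2$ (see~\cite[Section~1.2]{BM}). Hence
\begin{equation}\label{eq:member}
f,\ B,\ X\in\HH\quad\text{almost surely.}
\end{equation}

\begin{proposition}\label{pro:compare}
For each fixed $g\in\HH$, almost surely
\[
\dim X(A)\geq\dim g(A)\quad\text{and}\quad\dim G_A(X)\geq\dim G_A(g).
\]
\end{proposition}

Let us first see why this gives constancy.

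\begin{proof}[{\bf Proof of Theorem~\ref{thm:constant}}]
Define
\begin{equation}\label{eq:constants}
c_1=\sup_{g\in\HH}\dim g(A)\quad\text{and}\quad c_2=\sup_{g\in\HH}\dim G_A(g).
\end{equation}
By~\eqref{eq:member}, a.s.\ $\dim X(A)\leq c_1$. Proposition~\ref{pro:compare}, applied to each term of a sequence $g_j\in\HH$ with $\dim g_j(A)\to c_1$, shows that a.s.\ $\dim X(A)\geq c_1$. The same two steps give $\dim G_A(X)=c_2$ a.s.
\end{proof}

The proof of the proposition needs one Gaussian estimate.

\begin{claim}\label{cl:ball}
There is a constant $C=C(d)$ such that, for all $s\neq t$ and $\epsilon>0$,
\[
\pr{|X_t-X_s|\leq\epsilon}\leq \frac{C\epsilon^d}{\rho(s,t)^d}.
\]
\end{claim}

\begin{proof}[{\bf Proof}]
Write $\sigma=|t-s|^{1/2}$, $v=f(t)-f(s)$ and $\rho=\sigma+|v|$. Taking $C\geq2^d$, we may assume that $\epsilon\leq\rho/2$. The standard Gaussian density on $\R^d$ is at most $C_0(1+|x|)^{-d}$ for some $C_0=C_0(d)$, so by scaling the density of $B_t-B_s$ is at most $C_0(\sigma+|x|)^{-d}$. On the cube $\{x:|x+v|\leq\epsilon\}$ we have $\sigma+|x|\geq\rho-\epsilon\geq\rho/2$. Integrating over this cube bounds the probability by $C_0(2\epsilon)^d(\rho/2)^{-d}$.
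\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:compare}}]
Fix $\delta>0$ and let $\epsilon=2^{-n}$. The constants $C_1,C_2$ below do not depend on $n$, $s$ or $t$. The definition of $\HH$ with $\gamma=d/(d+\delta)$ bounds $|g(t)-g(s)|^{d+\delta}$ by a constant times $\rho(s,t)^d$. So Claim~\ref{cl:ball} gives
\begin{equation}\label{eq:pair}
\pr{|X_t-X_s|\leq\epsilon}\leq\frac{C_1\epsilon^d}{|g(t)-g(s)|^{d+\delta}}
\qquad\text{whenever } g(s)\neq g(t).
\end{equation}

We begin with the image. For each $n$-cube that meets $g(A)$, choose one time $t\in A$ with $g(t)$ in that cube. These times form a deterministic set $T_n$ with $\#T_n=N_n(g(A))$. Say that $s,t\in T_n$ \emph{collide} if $X_s$ and $X_t$ lie in the same $n$-cube; this forces $|X_t-X_s|\leq\epsilon$. Let $Q_n$ be the number of ordered colliding pairs, including those with $s=t$. If $m_D=\#\{t\in T_n:X_t\in D\}$, then the Cauchy--Schwarz inequality, with $D$ running over the $n$-cubes that meet $X(A)$, yields
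\begin{equation}\label{eq:cs}
(\#T_n)^2=\Big(\sum_D m_D\Big)^2\leq N_n(X(A))\sum_D m_D^2=N_n(X(A))\,Q_n.
\end{equation}

Fix $s\in T_n$. For $t\in T_n$, the $n$-cube containing $g(t)$ is the translate by $\epsilon k$ of the one containing $g(s)$, for some $k\in\Z^d$. Different $t$ give different $k$, and $|g(t)-g(s)|\geq(|k|-1)\epsilon$. There are $3^d$ vectors with $|k|\leq1$, and for the others we use~\eqref{eq:pair}:
\begin{equation}\label{eq:sum}
\sum_{t\in T_n}\pr{s\text{ and }t\text{ collide}}
\leq 3^d+C_1\epsilon^{-\delta}\sum_{k\in\Z^d,\ |k|\geq2}\frac1{(|k|-1)^{d+\delta}}
\leq C_2\,2^{\delta n}.
\end{equation}
Summing over $s$ gives $\E{Q_n}\leq C_2\,2^{\delta n}\,\#T_n$. By Markov's inequality and the Borel--Cantelli lemma, a.s.\ $Q_n\leq2^{2\delta n}\,\#T_n$ for all large $n$. For these $n$, inequality~\eqref{eq:cs} gives
\[
N_n(X(A))\geq2^{-2\delta n}N_n(g(A)).
\]
Hence $\dim X(A)\geq\dim g(A)-2\delta$ a.s., for both the upper and the lower dimension. Now let $\delta\to0$ along a sequence.

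For the graph, choose $T_n\subseteq A$ so that each $n$-cube of $\R^{d+1}$ meeting $G_A(g)$ contains $(t,g(t))$ for exactly one $t\in T_n$. Say that $s$ and $t$ collide if $(s,X_s)$ and $(t,X_t)$ lie in the same $n$-cube. Then~\eqref{eq:cs} holds with $G_A(X)$ in place of $X(A)$. A given $s$ can collide only with the times $t\in T_n$ in its own dyadic interval of length $2^{-n}$, and for these times the points $g(t)$ lie in different $n$-cubes of $\R^d$. Therefore~\eqref{eq:sum} holds too. As before, a.s.\ $N_n(G_A(X))\geq2^{-2\delta n}N_n(G_A(g))$ for all large $n$, and we let $\delta\to0$.
\end{proof}

\section{Dimension of the image and of the graph}\label{sec:dim}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:lower}}]
Almost surely, $\dim X(A)$ and $\dim G_A(X)$ equal the suprema over $\HH$ in~\eqref{eq:constants}, and by~\eqref{eq:member} both $f$ and $B$ belong to $\HH$.
\end{proof}

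\begin{remark}
Independence of increments was not used. The proofs of Theorems~\ref{thm:constant} and~\ref{thm:lower} apply to fractional Brownian motion of any Hurst index $H\in(0,1)$, whose paths are H\"older of every order less than $H$: replace $|t-s|^{1/2}$ by $|t-s|^H$ in $\rho$ and in $\sigma$. The sausage method extends in a different direction. It gives constancy for L\'evy processes, with the constant expressed through expected volumes~\cite[Proposition~2.1]{CPS}, and we do not reprove that extension.
\end{remark}

The upper bound in Theorem~\ref{thm:equal} is elementary, and we follow the oscillation argument of~\cite[Proposition~4.2]{CPS}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:equal}}]
Write $G=G_{[0,1]}$. For continuous $h:[0,1]\to\R$ let
\[
S_n(h)=\sum_I\Big(1+2^n\big(\max_I h-\min_I h\big)\Big),
\]
where $I$ runs over the $2^n$ closed dyadic subintervals of $[0,1]$ of length $2^{-n}$. Counting squares column by column and using the intermediate value theorem, we get $S_n(h)/2\leq N_n(G(h))\leq3S_n(h)$. Since $S_n(B+f)\leq S_n(B)+S_n(f)$, it follows that
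\[
N_n(G(B+f))\leq12\max\{N_n(G(B)),\ N_n(G(f))\}.
\]
It is classical that a.s.\ $n^{-1}\log_2N_n(G(B))\to3/2$; see~\cite[Theorem~16.4]{Falconer}. Because this limit exists, we may take logarithms, divide by $n$ and pass to either the upper or the lower limit to obtain $\dim G(B+f)\leq\max\{\dim G(B),\dim G(f)\}$. Theorem~\ref{thm:lower} supplies the reverse inequality.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Balka}
R.~Balka.
\newblock Packing dimension of images and graphs of Gaussian random fields with drift.
\newblock arXiv:1610.06474, 2016.

\bibitem{CPS}
P.~H.~A. Charmoy, Y.~Peres and P.~Sousi.
\newblock Minkowski dimension of Brownian motion with drift.
\newblock {\em J. Fractal Geom.}, 1(2):153--176, 2014.
\newblock Statement numbers refer to arXiv:1208.0586.

\bibitem{Falconer}
K.~J. Falconer.
\newblock {\em Fractal Geometry: Mathematical Foundations and Applications}.
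\newblock Wiley, second edition, 2003.

\bibitem{FalconerCap}
K.~J. Falconer.
\newblock A capacity approach to box and packing dimensions of projections and other images.
\newblock arXiv:1711.05316, 2017.

\bibitem{FO}
K.~F\"assler and T.~Orponen.
\newblock Constancy results for special families of projections.
\newblock arXiv:1208.1876, 2012.

\bibitem{Howroyd}
J.~D. Howroyd.
\newblock Box and packing dimensions of projections and dimension profiles.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 130:135--160, 2001.

\bibitem{BM}
P.~M\"orters and Y.~Peres.
\newblock {\em Brownian Motion}.
\newblock Cambridge University Press, 2010.

\bibitem{PS10}
Y.~Peres and P.~Sousi.
\newblock Brownian motion with variable drift: 0-1 laws, hitting probabilities and Hausdorff dimension.
\newblock arXiv:1010.2987, 2010.

\bibitem{PSsausage}
Y.~Peres and P.~Sousi.
\newblock An isoperimetric inequality for the Wiener sausage.
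\newblock {\em Geom. Funct. Anal.}, 22:1000--1014, 2012.

\bibitem{PS16}
Y.~Peres and P.~Sousi.
\newblock Dimension of fractional Brownian motion with variable drift.
\newblock arXiv:1310.7002, 2013.

\end{thebibliography}

\end{document}
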